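# Optimal Cache-Aware Suffix Multi-Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a string $S[1..N]$ and $K$ ranks, the *suffix multi-selection* problem asks for the suffixes that have those ranks in lexicographic order. In the cache-aware comparison model, with a tall cache of size $M$ and block size $B$, its complexity was known for $K=1$ and for $K=N$. We determine it in between. Any $K$ ranks can be selected deterministically with $O((N/B)(1+\log_M K))$ block transfers, which is optimal. If $B\ge\log^3N$, the randomized complexity of selecting $K$ ranks that lie among $W$ consecutive ones is
$$\Theta\left(\frac NB+\min\left\{\frac NB,\frac W{\log_MN}\right\}\log_MK\right),$$
and for every individual set of ranks our bounds match up to an additive $O((N/B)\log\log_MN)$. The lower bound shows that suffixes can be harder than atomic keys by a factor $\Theta(\log_MN)$, although in internal memory they are equally hard. The same methods give a tight bound for comparison-based string sorting.

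## 1. Introduction

**Background: Atomic Keys vs Suffixes.** Multi-selection asks for the elements of ranks $R=\{r_1<\dots<r_K\}$ in a collection of $N$ elements. It includes selection, sorting, quantiles, and listing the $K$ smallest elements in order. For atomic keys, Dobkin and Munro [9] determined its comparison complexity for every $R$.

In suffix multi-selection, the elements are the suffixes of a string $S[1..N]$, and only single symbols can be compared. Franceschini and Muthukrishnan [14] selected one suffix in $O(N)$ time. Franceschini, Grossi and Muthukrishnan [13] then matched the Dobkin–Munro bound for every $R$. In internal memory, therefore, multi-selection is as easy for suffixes as for atomic keys.

**The Model.** We count transfers of blocks of $B$ words between a cache of $M$ words and an unbounded memory [1]. A word holds an input symbol or an integer of $O(\log N)$ bits. Symbols can be moved, copied, and compared in the cache, and nothing else. Integers can be manipulated freely.

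We assume a tall cache, $M\ge B^{1+\epsilon}$ for a constant $\epsilon>0$, so $\log(M/B)=\Theta(\log M)$. We also assume that $N\ge M$ and that $M/B$ exceeds a suitable constant. Unmarked logarithms are binary. We write
$$D=\lfloor\log_MN\rfloor ,$$
so that sorting costs $\mathrm{sort}(N)=\Theta(DN/B)$ transfers.

**Motivation.** In this model too, the two extreme cases behave as for atomic keys. Suffix sorting costs $\Theta(\mathrm{sort}(N))$ [11]. Franceschini, Grossi and Muthukrishnan [12] showed that one suffix can be selected with $O(N/B)$ transfers, which is below the cost of permuting the input. How much of the suffix order can be obtained below that cost? The question includes computing suffix quantiles, and computing a piece of the suffix array or of the Burrows–Wheeler transform [13].

For atomic keys the answer is known. Call $\Delta_i=r_{i+1}-r_i$, for $1\le i<K$, the *gaps* of $R$, and let
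$$n_h=\sum_{i\,:\,\Delta_i\le N/M^h}\Delta_i .$$
The entropy bound for multi-selection [4, 8, 16] can then be written as
$$\Theta\left(\frac NB+\sum_{h=1}^{D}\frac{n_h}B\right).\tag{1}$$
For suffixes, the only earlier cache-efficient methods that we know are to repeat single selection $K$ times or to sort everything.

**Our Contribution.** For every tall cache, we select any $K$ suffixes deterministically with $O((N/B)(1+\log_MK))$ transfers, which is optimal (Theorem 3.2). Thus $M^{O(1)}$ suffixes cost asymptotically no more than one.

The finer bound (1), however, is false for suffixes. Its place is taken by
$$\Phi(R)=\frac NB+\sum_{h=1}^{D}\min\left\{\frac NB,\frac{n_h}D\right\}.$$
Suppose that $B\ge D^2\log N$, which holds whenever $B\ge\log^3N$. We prove the following.

- For every $R$, any algorithm needs $\Omega(\Phi(R))$ transfers, even if it errs with probability $1/3$. A Las Vegas algorithm uses $O(\Phi(R)+(N/B)\log D)$ (Theorems 4.6 and 5.3).
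- For $K$ ranks among $W$ consecutive ones, the complexity is $\Theta(N/B+\min\{N/B,W/D\}\log_MK)$. For $K$ consecutive entries of the suffix array it is $\Theta(N/B+\min\{K,\mathrm{sort}(N)\})$ (Theorem 5.4).
- Sorting $K$ strings of total length $N$ also costs $\Theta(N/B+\min\{K,\mathrm{sort}(N)\})$ (Theorem 5.5).

So the $N/B$ smallest suffixes can be listed at the cost of a scan, while listing the $DN/B$ smallest is as hard as sorting all $N$. The latter task takes $O(N)$ time in internal memory, and $O(N/B)$ transfers for atomic keys.

Comparison-based string sorting was studied by Arge, Ferragina, Grossi and Vitter [2], whose algorithms give $O(N/B+K\log_MK)$. Their matching lower bounds, like those in [5], restrict how strings may be broken up. We remove the factor $\log_MK$, and our lower bound has no such restriction.

We do not know whether the additive term $(N/B)\log D$ is needed for irregular rank sets. Nor do we know whether the three results above hold for smaller $B$ or without randomization. Algorithms that use the bits of the symbols, by hashing [10] or coding [20], are outside our model.

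**Overview.** Our first objective is to rank *all* the suffixes approximately, at the cost of doing so for atomic keys. We use a sample-and-recurse scheme in the tradition of [18, 19], with run and pair steps borrowed from Jeż's recompression [17]. The suffixes that remain candidates are then defined by their lexicographic position. This lets us cut $S$ at the candidates and treat the parts as ordinary strings.

Our second objective is to order those strings without sorting their symbols. We forecast each string from a small sample of its symbols, and we sort only the errors of the forecast. The number of errors is bounded as in label-efficient prediction [15]. The main remaining cost is bringing each string together with its forecast. The lower bound shows that such a cost is unavoidable, because equal symbols must meet in the cache before an algorithm can rely on their equality.

*Map of the paper.* Section 2 computes approximate ranks. Section 3 gives the deterministic algorithm, and Section 4 the algorithm that adapts to $R$. Section 5 proves the lower bounds.

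## 2. A Simple Approximate Suffix Ranking Algorithm

**Notation and intuition.** A *labelling* of ordered objects $a_1,\dots,a_n$ gives each index $i$ a label $\lambda(i)$, made of $O(1)$ integers and ordered lexicographically, such that
$$\lambda(i)<\lambda(j)\quad\Longrightarrow\quad a_i<a_j .$$
The indices with a given label form a *class*. Each class occupies an interval of ranks.

An *$s$-labelling* is a labelling in which every class with more than $s$ members consists of equal objects. Such classes, their labels and their members are *heavy*. The others are *light*.

Suffixes are distinct, so an $s$-labelling of the suffixes gives every rank with error less than $s$. We will obtain one from an $s$-labelling of the symbols. The idea is that a heavy label identifies its symbol, so a comparison of suffixes can move past it. At a light label the comparison can stop, because at most $s$ suffixes are still tied. Let
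$$\mathrm{part}(n,s)=1+\frac nB\left(1+\log_M\lceil n/s\rceil\right).$$

**Lemma 2.1.** *For $n$ keys of $O(1)$ words each, an $s$-labelling by integers in $[1,2n/s+1]$ can be computed with $O(\mathrm{part}(n,s))$ transfers. The labels are returned in input order, together with the rank intervals of their classes.*

*Proof.* For $m>M$ keys, one can find in $O(m/B)$ transfers $q=\Theta(\sqrt{M/B})$ splitters such that each open interval they define contains $O(m/q)$ keys [1]. Distribute the keys, with a separate bucket for the keys equal to each splitter. Recurse on the other buckets that have more than $s$ keys. Buckets of at most $M$ keys are sorted directly and split into groups of equal keys. Keeping all buckets in one array, each level costs $O(1+n/B)$, and there are $O(1+\log_M\lceil n/s\rceil)$ levels.

Scan the final buckets in order, merging neighbours while their total size is at most $s$. Two consecutive resulting classes have more than $s$ keys, so there are at most $2n/s+1$ classes. Attach labels and rank intervals. Then undo the distribution steps, using a record of the bucket to which each key went. ∎

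To *normalize* a labelling is to apply Lemma 2.1 to its labels. An $s$-labelling remains an $s$-labelling. During the scan of the classes, we can also mark those that contain a rank of a sorted list $R$.

**Contracting a string.** Let $X$ be a string of length $n$, write $X_i=X[i..n]$, and let $\lambda$ be a labelling of its suffixes. In all labellings, the end position $n+1$ receives a light label of its own, smaller than the others.

Let $A\subseteq[1,n]$ be a union of classes. For $a\in A$, let $a'$ be the next element of $A\cup\{n+1\}$. The *segment* of $a$ is the sequence
$$w(a)=\lambda(a)\;X[a]\;\lambda(a+1)\;X[a+1]\;\cdots\;X[a'-1]\;\lambda(a').$$
The *contraction* of $X$ is the string of length $|A|$ whose symbols are the segments, in text order. These symbols are compared lexicographically.

For example, label the suffixes of `banana` by their first letters, and let $A$ be the class of `a`. The contraction has the form $yyx$ with $x<y$. Its suffixes $x<yx<yyx$ correspond to `a` < `ana` < `anana`.

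We call a family of sequences *prefix-free* if no member is a proper prefix of another.

**Lemma 2.2.** *The segments are prefix-free. The suffixes of the contraction are ordered as the suffixes $X_a$, $a\in A$.*

*Proof.* After its initial label, a segment ends at the first label of a position in $A\cup\{n+1\}$. Membership in this set is determined by the label, which proves the first claim.

Let $a\ne b$. If $w(a)\ne w(b)$, all symbols before their first difference agree, and the two differing labels or symbols decide the order of $X_a$ and $X_b$. If $w(a)=w(b)$, neither is the last segment, and in both strings the comparison passes to $a'$ and $b'$. Induction completes the proof. ∎

**The algorithm.** The input is a normalized $s$-labelling $\varphi$ of the symbols of $X$. If $n\le s$, we put all suffixes in one class. Otherwise we proceed as follows.

*First.* We break up runs. If $\varphi(i)$ is light, let $\kappa(i)=(\varphi(i),0,0)$. Otherwise let $\ell\ge1$ be least with $\varphi(i+\ell)\ne\varphi(i)$, and put
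$$\kappa(i)=\begin{cases}(\varphi(i),-1,\ell)&\text{if }\varphi(i+\ell)<\varphi(i),\\(\varphi(i),+1,-\ell)&\text{otherwise.}\end{cases}$$
We normalize $\kappa$ to obtain $\psi$, with $\psi(n+1)=0$. From now on, heavy and light refer to the sizes of the classes of $\psi$.

*Second.* We colour the labels of $\psi$ with $0$ and $1$, so that for at least a quarter of the heavy positions $i$ the labels $\psi(i),\psi(i+1)$ have colours $0,1$. Let $A$ be the set of the other heavy positions. Put $\lambda(i)=(\psi(i),\psi(i+1))$ for heavy $i$, and $\lambda(i)=(\psi(i),0)$ for light $i$. A position is a *stop* if it is light or belongs to $A$.

*Third.* We give each $a\in A$ the key $(\lambda(a),\dots,\lambda(j))$, where $j$ is the first stop after $a$. We normalize these keys and recurse, treating them as labels of the symbols of the contraction of $X$. Let $\mu$ be the result, with $\mu=0$ outside $A$.

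*Fourth.* We give each position $i$ the key $(\lambda(i),\dots,\lambda(j),\mu(j))$, where $j\ge i$ is the first stop. We normalize these keys and return them.

**Lemma 2.3.** *The following statements hold.*

1. *Both $\psi$ and $\lambda$ are labellings of the suffixes. If $i$ is heavy, then $\psi(i)$ determines $X[i]$, and $\psi(i)\ne\psi(i+1)$.*
2. *The colouring can be found with $O(\mathrm{part}(n,s))$ transfers.*
3. *The set $A$ is a union of classes of $\lambda$, and $|A|\le3n/4$. Of any two consecutive positions, at least one is a stop.*
4. *The keys of the third step form an $s$-labelling of the segments.*

*Proof.* (1) Suffixes with the same heavy label under $\varphi$ begin with a run of the same symbol. Those whose run is followed by something smaller come first, by increasing run length. The others follow, by decreasing run length. Hence $\kappa$ and $\psi$ are labellings.

A heavy class of $\psi$ has a single value of $\kappa$. It therefore lies in a heavy class of $\varphi$ and has a single first symbol. It cannot contain both $i$ and $i+1$, whose run lengths would differ. Since a heavy label fixes $X[i]$, refining it by $\psi(i+1)$ again gives a labelling.

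(2) Colour a label by the parity of its bits under a mask $\beta$. For heavy $i$, the integer $z_i=\psi(i)\oplus\psi(i+1)$ is nonzero. Group these integers by their highest set bit, with a radix sort on $O(1+\log(n/s))$ possible values.

Fix the bits of $\beta$ from lowest to highest. Bit $t$ decides the masked parity of every $z_i$ in group $t$, and one scan of the group finds a choice that makes at least half of them odd. Thus half of the heavy positions have colours $0,1$ or $1,0$. Exchange the two colours if necessary.

(3) The first two claims follow from the definition of $A$. If $i$ is not a stop, then $\psi(i+1)$ has colour $1$, so $i+1$ is light or in $A$.

(4) By (3), a key has at most three labels. Stops are recognizable from $\lambda$, so the keys are prefix-free. All positions of a key except the last are heavy, so their labels determine their symbols. Consequently, distinct keys are ordered as their segments.

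A key that ends in $A$ determines its whole segment. A key that ends at a light position $j$ fixes both $j-a$ and the light class of $j$, so it occurs at most $s$ times. ∎

**Theorem 2.4.** *From an $s$-labelling of the symbols of a string of length $n$, an $s$-labelling of its suffixes can be computed deterministically with $O(\mathrm{part}(n,s))$ transfers, without reading the symbols.*

*Proof.* By induction and Lemmas 2.2 and 2.3, $\mu$ is an $s$-labelling of the suffixes that start in $A$. In the fourth step all positions before $j$ are heavy, so the first difference between two keys gives the order of their suffixes. A key fixes $j-i$, and it places $j$ in a light class of $\psi$ or in a class of $\mu$. It therefore occurs at most $s$ times.

Apart from the recursive call, we use scans, one colouring and $O(1)$ normalizations. The length shrinks by a factor $3/4$ at each level, and the last levels run inside the cache. The costs sum to $O(\mathrm{part}(n,s))$. ∎

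In particular, for any constant $c$, all suffix ranks of $S$ can be found within $N/M^c$ using $O(N/B)$ transfers.

## 3. Optimal Deterministic Suffix Multi-Selection

Given an $s$-labelling of the suffixes, call a class and its suffixes *active* if the class contains a wanted rank. There are at most $Ks$ active suffixes. If $s=1$, the problem is solved. Otherwise we contract the string at the active positions, and we decrease each wanted rank by the number of inactive suffixes in smaller classes. By Lemma 2.2, this gives an equivalent instance. We call this reduction a *phase*.

**The initial phase.** We apply Lemma 2.1 and Theorem 2.4 to $S$ with $s=\max\{1,\lfloor N/(KM)\rfloor\}$. As $N/s\le2KM$, this costs $O((N/B)(1+\log_MK))$. If $s=1$, we sort by rank within the same bound and stop. Otherwise the contraction has at most $N/M$ symbols, which occupy $O(N)$ words.

**The later phases.** The current string has $n\ge K$ symbols, which form a prefix-free family of sequences of words. We regard integers as smaller than input symbols. Each sequence is stored as a linked list of contiguous *fragments*. Its *chunk* is its first $B$ words, or all of them if there are fewer.

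We cannot afford to read the sequences in every phase. We therefore delete what has been matched, using the three-way splitting of multikey quicksort [6]. Let $s=\max\{1,\lfloor n/(2K)\rfloor\}$.

1. Put all sequences in one group. While some group has more than $s$ members and they are nonempty, find its median chunk by linear-time selection [7]. Split the group into the members with a smaller, equal and larger chunk. Delete the chunk from the members of the middle group.
2. Number the final groups in order, and prepend to each remaining sequence the number of its group.
3. Apply Theorem 2.4 to these numbers. If $s=1$, stop. Otherwise contract, forming the segments by linking lists.

**Lemma 3.1.** *The later phases are correct. Together they use $O(N/B+(N/M)(1+\log K))$ transfers.*

*Proof.* The members of a group have lost the same prefix. Their remainders are therefore prefix-free, and if one is empty then all are. It follows that the final groups form an $s$-labelling, and that step 2 preserves order, equality and prefix-freeness. The new segments, read as sequences of words, are prefix-free and correctly ordered by Lemma 2.2. There are at most $Ks\le n/2$ of them. Hence the values of $n$ sum to $O(N/M)$.

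Once its chunks are contiguous, a group is processed with $O(1)$ transfers per member. For each member, one of three things happens.

- It enters a group of at most half the size. Since $n/s\le4K$, this happens $O(1+\log K)$ times per member and phase.
- It loses its last words. This happens at most once per member and phase.
- It loses $B$ words. Only $O(N)$ words are ever added to the sequences, so this happens $O(N/B)$ times overall.

Gathering a chunk from $f$ fragments costs $O(f)$ and replaces them by at most two. Up to $O(1)$, we charge this cost to the fragments that disappear. Each phase adds $O(n)$ fragments in steps 2 and 3, and those steps cost $O(n(1+\log K))$. Summing over the phases gives the bound. ∎

**Theorem 3.2.** *For every tall cache, the suffixes of any $K$ given ranks can be found deterministically with $O((N/B)(1+\log_MK))$ transfers. This is optimal for evenly spaced quantiles.*

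*Proof.* A tall cache has $\log M=O(M/B)$, so $(N/M)\log K=O((N/B)\log_MK)$. Optimality follows from (1), applied to strings of distinct symbols. ∎

## 4. Multi-Selection that Adapts to the Ranks

From now on we assume $B\ge D^2\log N$. If $D<8$, suffix sorting already costs $O(N/B)$. So in this section we also assume $D\ge8$, and hence $B\le N^{1/8}$.

The suffixes of a string of length $m$, and the longest common prefixes (*lcp*) of neighbouring suffixes, can be computed in sorted order with $O(\mathrm{sort}(m))$ transfers [11, 18]. By concatenation, the same holds for a family of strings of total length $m$. For $m=O(N)$, this cost is $O(1+mD/B)$.

### 4.1. Labelling strings by forecasts

We are given $n=O(DN/B)$ strings of total length $O(N)$, stored consecutively, and an integer $1\le s\le n$. We want an $s$-labelling of the strings. Note that sorting $O(n)$ records costs only $O(N/B)$.

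*First.* We use two new symbols $\bot<\#$, smaller than all others. We pad each string with $\#$ to a multiple of $D$ and then append $\bot^D$. This preserves the order, and the total length is still $O(N+nD)=O(N)$.

We divide the strings into *pieces* of length $D$. For each $t$ we draw an independent uniform offset $u_t\in[1,D]$, shared by all strings. The *sample* $\tilde x$ of $x$ has as its $t$th symbol the $u_t$th symbol of piece $t$. A sample contains $\bot$ exactly once, at its end. The samples have total length $O(N/D)$. Keeping the first $B$ offsets in the cache, we extract them with $O(N/B)$ transfers.

*Second.* Independently of the offsets, we choose
$$p=\min\{n,\lceil2(n/s)\ln N\rceil\}$$
of the strings uniformly at random, in uniformly random order. These are the *experts*. Define
$$V_x(t)=\{y\text{ an expert}:\ \tilde y[1..t-1]=\tilde x[1..t-1]\}.$$
For $t\le|\tilde x|$, every member of $V_x(t)$ has at least $t$ pieces. Let $m_x$ be the largest $t\le|\tilde x|$ with $V_x(t)\neq\emptyset$. The *head* $\hat x$ consists of the first $m_x$ pieces of $x$.

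*Third.* We compute the *forecast* $F_x$ of each string. For $t\le m_x$, its $t$th piece is the $t$th piece of the first expert in $V_x(t)$.

*Fourth.* We compute the *sketch* of each string by scanning $\hat x$ and $F_x$. For every position $j$ at which they differ, in increasing order, the sketch has the entry
$$(-1,j,x[j])\ \text{ if }x[j]<F_x[j],\qquad(+1,-j,x[j])\ \text{ if }x[j]>F_x[j].$$
It ends with the entry $(0,0,0)$.

*Fifth.* We sort the sketches lexicographically and label each string by the rank of its sketch among the distinct sketches. If some class has more than $s$ members and their heads are not whole strings, we start again.

**Lemma 4.1.** *The procedure returns an $s$-labelling. An attempt fails with probability $O(1/N)$.*

*Proof.* The heads are prefix-free. Indeed, suppose that $\hat x$ is a prefix of $\hat y$. If $\hat x=x$, it ends with $\bot^D$, and so $y=x$. Otherwise $V_y(m_x+1)=V_x(m_x+1)=\emptyset$, and so $m_y=m_x$. It follows that $\hat x<\hat y$ implies $x<y$.

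Equal heads have equal forecasts and equal sketches. Now let $\hat x<\hat y$, with the first difference at position $j$, in piece $t$. The samples agree before $t$, so the forecasts agree through piece $t$. Hence the sketches have the same entries for the positions before $j$. Let $a=F_x[j]=F_y[j]$.

If $x[j]<a$, the next entry for $x$ is $(-1,j,x[j])$. The next entry for $y$ is $(-1,j,y[j])$, or $(-1,j',\cdot)$ with $j'>j$, or it begins with $0$ or $+1$. In every case it is larger. If $x[j]\ge a$, then $y[j]>a$. The next entry for $y$ is then $(+1,-j,y[j])$, and symmetrically the next entry for $x$ is smaller. So the sketches are ordered as the heads. With the final test, this proves the first claim.

If an attempt fails, some sample prefix is shared by more than $s$ strings but by no expert. This is impossible when $p=n$. Otherwise, fix the offsets. There are $O(N)$ sample prefixes, and one that is shared by more than $s$ strings is missed with probability at most $(1-s/n)^p\le N^{-2}$. ∎

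**Lemma 4.2.** *In one attempt, the expected length of each sketch is $O(D(1+\log p))$.*

*Proof.* Fix $x$ and the set of experts, but not their order. Let $v_t=|V_x(t)|$, and let $H(v)$ be the $v$th harmonic number, with $H(0)=0$.

For $t\le|\tilde x|$, condition on offsets $u_1,\dots,u_{t-1}$ for which $v_t>0$. Let $f_j$ be the fraction of $V_x(t)$ that disagrees with $x$ at the $j$th symbol of piece $t$. The order of the experts is independent of the offsets, so the first expert is uniform in $V_x(t)$. The expected number of errors in piece $t$ is therefore
$$\sum_{j=1}^Df_j\;=\;D\cdot\mathbb E\left[\frac{v_t-v_{t+1}}{v_t}\right]\;\le\;D\cdot\mathbb E\bigl[H(v_t)-H(v_{t+1})\bigr],$$
where the equality holds because $u_t$ is uniform. Removing the conditioning and summing over $t$ gives at most $D\cdot H(p)$. ∎

**Lemma 4.3.** *The forecasts can be written in input order with $O(N/B+n\log(pB)/\log N)$ transfers.*

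*Proof.* Regard every expert as preceding every non-expert. The first expert is its own forecast. For any other $x$, choose as its *parent* an expert $y$ that precedes $x$ and maximizes $\ell=\mathrm{lcp}(\tilde x,\tilde y)$. Put $m=\min\{\ell+1,|\tilde x|\}$.

For $t\le m$ we have $V_x(t)=V_y(t)$. For $m<t\le|\tilde x|$, no expert that precedes $x$ lies in $V_x(t)$. Hence $F_x$ consists of the first $m$ pieces of $F_y$, followed by the rest of $x$ if $x$ is an expert.

We sort the samples, with their lcp values, in $O(N/B)$ transfers. Among the experts that precede $x$, the nearest one to its left or to its right in this list is a parent. Two scans with a stack, maintaining minima of lcp values, find all parents and all values of $\ell$.

We then write the forecasts of the experts one at a time, in their order, with $O(p+N/B)$ transfers. This is within the bound, since either $p\le\sqrt N\le N/B$ or $\log p\ge\frac12\log N$.

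Each string now *requests* a prefix of an expert's forecast; an expert requests its own. Requests of length at least $B$ are served directly, at total cost $O(N/B)$. There are fewer than $pB$ possible shorter requests. Let
$$c=\left\lfloor\frac{\log N}{2\log(pB)}\right\rfloor .$$
If $c=0$, we can afford to serve these directly too.

Otherwise we use table lookup, as in [3]. Cut the sequence of short requests greedily into batches of at most $c$ consecutive requests and of total length at most $2B$. Every batch but the last has $c$ requests, or has length more than $B$, or is followed by a long request. So there are $O(n/c+N/B)$ batches.

The number of *possible* batches is at most $(pB)^c\le\sqrt N$. We build a table with the answer to each of them, using $O(c\sqrt N)=O(N/B)$ transfers. Every batch is then served with $O(1)$ transfers. ∎

**Lemma 4.4.** *An $s$-labelling of $n=O(DN/B)$ strings of total length $O(N)$ can be computed with $O(N/B+n\log(n/s)/\log N)$ expected transfers.*

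*Proof.* The sketches always have total length $O(N)$. By Lemma 4.2, the expected cost of sorting them is
$$O\bigl(1+nD^2(1+\log p)/B\bigr)=O\bigl(1+n(1+\log p)/\log N\bigr).$$
Add the cost in Lemma 4.3 and $O(N/B)$ for the other steps. Since $\log N\le B\le M$, we have $\log(pB)\le\log(n/s)+O(\log M)$. Also $n\log M/\log N\le n/D=O(N/B)$. This gives the bound for one attempt. The attempts are independent, and their expected number is $O(1)$. ∎

### 4.2. Refining the active classes

For $h\ge1$, let $s_h=\max\{1,\lfloor N/M^{h+1}\rfloor\}$. We are at *level $h$* when we have a labelling $\lambda$ of all suffixes of $S$ whose active classes have at most $s_h$ members. The labelling is stored in text order, with its rank intervals and with the active classes marked. When $s_h=1$, and in particular at level $D$, the problem is solved.

Lemma 2.1 and Theorem 2.4 reach level $h$ directly, with $O(hN/B)$ transfers. If $s_h>1$ and $n_h\le DN/B$, we can make a *transition* $(h\to h')$, where $h<h'\le2D$, as follows.

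*First.* We scan $S$ and $\lambda$ and write out the segments of the $n$ active positions.

*Second.* With $s=\min\{n,s_{h'}\}$, we compute an $s$-labelling of the segments by Lemma 4.4. By Theorem 2.4 and Lemma 2.2, this gives an $s$-labelling $\mu$ of the active suffixes.

*Third.* We split the active classes according to $\mu$. We sort the active suffixes by $(\lambda,\mu)$, compute the new rank intervals, and mark the new active classes. Then we sort back to text order. The left end of each rank interval serves as the label of its class.

**Lemma 4.5.** *A transition $(h\to h')$ uses $O(N/B+n_hh'/D)$ expected transfers.*

*Proof.* An active suffix has rank at distance less than $s_h$ from a wanted rank. Fewer than $M^h$ gaps are longer than $N/M^h$. Hence
$$n\le2s_h+\sum_i\min\{\Delta_i,2s_h\}\le n_h+2s_h(M^h+1)\le n_h+4N/M .$$
So $n=O(DN/B)$ and Lemma 4.4 applies. As $n/s\le2M^{h'+1}$, it costs
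$$O(N/B+nh'/D)=O(N/B+n_hh'/D).$$
Everything else costs $O(N/B+\mathrm{sort}(n))=O(N/B)$. ∎

**Theorem 4.6.** *Let $B\ge D^2\log N$. For every $R$, suffix multi-selection has a Las Vegas algorithm with $O(\Phi(R)+(N/B)\log D)$ expected transfers. If $R$ lies among $W$ consecutive ranks, it has one with $O(N/B+\min\{N/B,W/D\}\log_MK)$ expected transfers.*

*Proof.* Let $h_0\ge1$ be least with $n_{h_0}\le DN/B$. Each smaller $h$ contributes $N/B$ to $\Phi(R)$, so $h_0N/B\le\Phi(R)$. Start at level $h_0$, and pass through the levels $h_j=2^jh_0$ until the problem is solved. There are at most $\lceil\log D\rceil$ transitions.

We have $n_{h_0}h_0/D\le\Phi(R)$. Since $n_h$ is nonincreasing, for $j\ge1$ we also have
$$\frac{n_{h_j}h_j}D\;\le\;2\sum_{h_{j-1}<h\le h_j}\frac{n_h}D .$$
Each summand on the right is at most $N/B$, so it is the corresponding term of $\Phi(R)$. The first bound follows from Lemma 4.5.

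For the second bound, let $h^*=\lceil\log_MK\rceil+1$. Then $n_{h^*}\le KN/M^{h^*}\le N/M$, so the transition $(h^*\to D)$, if needed, costs $O(N/B)$. If $W>DN/B$, we start at level $h^*$, at cost $O(h^*N/B)$. Otherwise we start at level $1$. Since $n_1\le W$, we then reach level $h^*$ at cost $O(N/B+Wh^*/D)$. ∎

## 5. Lower Bounds

Consider an algorithm that, on every input, errs with probability at most $1/3$ and makes at most $T/15$ transfers in expectation. We stop it after $T$ transfers. It then errs with probability at most $2/5$.

Run it with the same random bits on two inputs that have different answers. Both runs are correct with probability at least $1/5$, and then they must differ. This already gives $T=\Omega(N/B)$ for every nonempty $R$. In a string of distinct symbols, any one symbol can be changed so that the answer changes, so each input block is read with probability at least $1/5$.

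### 5.1. The cost of checking equalities

Our inputs contain $n$ disjoint *rows*, which are substrings of length $L\ge3$ at fixed positions. Fix group sizes $d_1,\dots,d_m\ge2$ with sum $n$. An *assignment* is a map $f:[1,n]\to[1,m]$ that takes each value $g$ exactly $d_g$ times. In the input for $f$, row $i$ is
$$c_{1,f(i)}\;c_{2,f(i)}\;\cdots\;c_{L-1,f(i)}\;e_i .$$
The symbols $c_{t,g}$, the symbols $e_i$, and the symbols outside the rows are all distinct.

A *cell* is a pair $(i,t)$ with $1<t<L$. It is *checked* in a run if a copy of its symbol is compared with an equal symbol that originates from another row. It is *sensitive* if the answer can be changed by replacing its symbol with a new one, immediately above or immediately below it in the alphabet.

**Lemma 5.1.** *A sensitive cell is checked with probability at least $1/5$.*

*Proof.* If the cell is not checked, all comparisons have the same outcomes on the original and on the modified input. The two runs then coincide. ∎

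The next lemma applies the counting idea of Aggarwal and Vitter [1] to a single column. Each column must deal with the whole assignment, but some column receives only an $O(1/L)$ share of the traffic. Let
$$E=\sum_gd_g\log(n/d_g).$$

**Lemma 5.2.** *If every cell is sensitive for every assignment, then*
$$E=O\bigl(T\log N+(TB/L+n)\log M\bigr).$$

*Proof.* We may assume $T\le N$. Number the input blocks first, and the other blocks in order of first use. A block name then has $O(\log N)$ bits.

Choose $f$ uniformly. Its entropy is $\log(n!/\prod_gd_g!)\ge E-n\log e$. Let $Q_t$ count the copies of symbols of column $t$ in all transferred blocks. Since $\sum_tQ_t\le TB$, we can fix $1<t<L$ with $\mathbb E[Q_t]\le TB/(L-2)\le3TB/L$.

We encode $f$ by following a run. Let $Z$ be the set of rows whose cell in column $t$ currently has a copy in the cache. Since $|Z|\le M$, a member of $Z$ is specified by $\lceil\log M\rceil$ bits. We also maintain a forest on the rows, initially without edges. We record the following events, each with a tag of constant length.

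- A block is read. We give its name.
- A block is written. We give its name and list the members of $Z$ whose cells it contains.
- A row leaves $Z$. We specify the row. Removals caused by a read are recorded before that read.
- Two cells of column $t$ from different trees are compared and found equal. We specify the two rows and join them by an edge.

A decoder knows the initial layout, so it can maintain $Z$, the forest, and the rows represented in each block. There are at most $Q_t$ removals and fewer than $n$ edges. With an end tag, the record takes $O(T\log N+(Q_t+n)\log M)$ bits.

The assignment is constant on each tree. To complete the code, we give the group $g$ of each tree with a prefix code of length $\lceil\log(n/d_g)\rceil$. Put $w_i=\log(n/d_{f(i)})$, so that $\sum_iw_i=E$. A row whose cell is checked lies in a tree with at least two rows. This last part therefore has at most
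$$n+E-\frac12\sum_{i\,:\,(i,t)\text{ is checked}}w_i$$
bits. By Lemma 5.1, its expected length is at most $n+0.9E$.

The whole code is self-delimiting and determines $f$. Its expected length is thus at least $E-n\log e$, and the lemma follows. ∎

### 5.2. Placing the rows at the wanted ranks

**Theorem 5.3.** *Let $B\ge D^2\log N$. For every nonempty $R$, every comparison-based algorithm for suffix multi-selection with error probability at most $1/3$ makes $\Omega(\Phi(R))$ expected transfers on some string of length $N$.*

*Proof.* If $D<8$, then $\Phi(R)=O(N/B)$ and we are done. So let $D\ge8$, which gives $B\ge64D$.

*Choosing the groups.* Take the gaps of length at most $N/M$ in increasing order of length, until their total reaches $DN/B$ or none are left. Their total is at most $2DN/B$. For each $h\ge1$, the chosen gaps of length at most $N/M^h$ have total at least $\min\{n_h,DN/B\}$. Summing over $h$ gives
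$$\sum_{i\text{ chosen}}\Delta_i\log_M(N/\Delta_i)\;\ge\;D\,(\Phi(R)-N/B).\tag{2}$$

Each chosen interval $[r_i,r_{i+1}]$ lies within $[1,3N/4]$ or within $(N/4,N]$. Divide the intervals into four families, according to this alternative and to the parity of $i$. Keep the family that contributes most to (2). Its intervals $I_1,\dots,I_m$ are disjoint, and each contains a wanted rank.

Put $d_g=|I_g|\ge2$ and $L=\lfloor B/(16D)\rfloor\ge4$. Then $n\le4DN/B$ and $nL\le N/4$.

*Building the string.* The string consists of the $n$ rows followed by $N-nL$ distinct filler symbols. Suppose that the intervals lie within $[1,3N/4]$; the other case is symmetric. Make the non-initial symbols of the rows larger than all other symbols, so that their suffixes take the top $n(L-1)\le N/4$ ranks. Interleave the symbols $c_{1,g}$ with the fillers so that the suffixes starting with $c_{1,g}$ take exactly the ranks in $I_g$.

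Every cell is sensitive. Let a wanted rank in $I_g$ be held by row $i^*$, and let $i$ be a row of group $g$. Raising a cell of row $i$ moves that row to the top of $I_g$, and lowering it moves the row to the bottom. If $i\ne i^*$, one of these moves takes $i$ past $i^*$. If $i=i^*$, one of them changes its rank, because $d_g\ge2$. In both cases the answer changes.

*Counting.* Each $d_g$ is $\Delta+1\le2\Delta$ for a chosen gap $\Delta$, so $d_g\log(N/d_g)\ge\Delta\log(N/\Delta)-\Delta$. The function $x\log(N/x)$ increases for $x\le N/e$, so
$$n\log(N/n)\le(4DN/B)\log B\le4(N/B)\log N .$$
Using (2) and $D\log M\ge\frac12\log N$, we obtain
$$E=\sum_gd_g\log\frac N{d_g}-n\log\frac Nn\;\ge\;\left(\frac{\Phi(R)}8-O\!\left(\frac NB\right)\right)\log N .$$
On the other hand, $B/L=O(D)$ and $n\log M=O((N/B)\log N)$. Lemma 5.2 therefore gives $E=O((T+N/B)\log N)$. Hence $\Phi(R)=O(T+N/B)=O(T)$. ∎

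**Theorem 5.4.** *Let $B\ge D^2\log N$ and $1\le K\le W\le N$. The randomized complexity of selecting $K$ suffixes whose ranks lie among $W$ consecutive ranks is*
$$\Theta\left(\frac NB+\min\left\{\frac NB,\frac W{\log_MN}\right\}\log_MK\right).$$
*For any $K$ consecutive ranks it is $\Theta(N/B+\min\{K,\mathrm{sort}(N)\})$.*

*Proof.* The upper bound is Theorem 4.6. For the lower bound we may assume $K\ge2$. Space the ranks evenly, with gap $\Delta=\lfloor(W-1)/(K-1)\rfloor$. For every $h\le\log_M(K-1)$ we have $\Delta\le N/M^h$, and so $n_h=(K-1)\Delta\ge W/4$. Now apply Theorem 5.3.

For the last claim, put $W=K$. If $K\le N/B$, both expressions are $\Theta(N/B)$. Otherwise $D-1\le\log_MK\le D+1$, and they again agree. ∎

**Theorem 5.5.** *Let $B\ge D^2\log N$ and $2\le K\le N$. The randomized complexity of finding the order of at most $K$ strings of total length at most $N$, by symbol comparisons, is $\Theta(N/B+\min\{K,\mathrm{sort}(N)\})$ transfers.*

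*Proof.* Suffix sorting always gives $O(\mathrm{sort}(N))$. If $D\ge8$ and $K\le DN/B$, Lemma 4.4 with $s=1$ gives $O(N/B+K)$.

For the lower bound, take the rows as the input strings and let all groups have size two. Every cell is sensitive. Two rows of length $\lfloor N/2\rfloor$ give $T=\Omega(N/B)$ by Lemma 5.1. This suffices unless $D\ge8$ and $K>N/B$.

In that case, let $n$ be the largest even integer not exceeding $\min\{K,DN/B\}$, and let $L=\lfloor B/(16D)\rfloor$. Then $E=n\log(n/2)=\Omega(n\log N)$. As before, Lemma 5.2 gives $E=O((T+N/B)\log N)$, so $T=\Omega(n)$. ∎
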